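\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{observation}{Observation}
\newtheorem{subclaim}{Subclaim}
\newcommand{\Os}{O^\star}
\newcommand{\la}{\lambda}
\newcommand{\ind}[1]{\mathbf 1[#1]}

\title{Detecting Feedback Vertex Sets of Size $k$ Deterministically\\ in $\Os\big(2^{O(k\log\log k/\sqrt{\log k})}\big)$ Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Feedback Vertex Set asks whether an undirected graph can be turned into a forest by deleting at most $k$ vertices. For years the record was the randomized $\Os(2.7^k)$ time algorithm of Li and Nederlof (SODA'20). After the recent refutation of the Exponential Time Hypothesis, Kundu et al.\ obtained a randomized $\Os(2^{o(k)})$ time algorithm.

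We give a \emph{deterministic} algorithm that uses polynomial space and $\Os(2^{O(k\log\log k/\sqrt{\log k})})$ time. This equals the best known bound for 3-SAT with $k$ variables, and it is new even if $k$ is replaced by the number of vertices. We use the tensor contraction theorem behind the refutation as a black box, together with three ingredients. First, a sparsification lemma reduces the problem to graphs with $k\log^{O(1)}k$ edges. Second, we describe a solution by $O(k)$ free bits and two sets of size $O(k)$ that these bits determine. Third, we show how a tensor network can recover such sets, without randomness, using $O(\log\log k)$ wires per element.
\end{abstract}

\section{Introduction}

A \emph{feedback vertex set} of an undirected graph $G$ is a set $X$ of vertices such that $G-X$ is a forest. The Feedback Vertex Set problem (FVS) asks whether there is one with $|X|\le k$. It is a standard benchmark for parameterized algorithms, where one seeks a running time $\Os(f(k))$ with slowly growing $f$.\footnote{$\Os$ hides factors polynomial in the input size.} Until October 2026 this meant lowering the constant in $c^k$, because the Exponential Time Hypothesis (ETH) excluded anything better. ETH has now been refuted~\cite{OpenAI,Claude}, and the question has become whether FVS is any harder than satisfiability.

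Two features make it look harder. The graph can be much larger than $k$, as the best known kernels have quadratic size~\cite{Thomasse,Iwata}. Moreover, acyclicity is a global condition, whose usual encoding by clauses spends a logarithmic number of variables on each vertex. Either loss exceeds the savings of the new satisfiability algorithms.

\paragraph{The race, before and after ETH.}
Figure~\ref{fig:race} lists the main recent bounds. Li and Nederlof~\cite{LN} combined randomized branching~\cite{BBG}, Cut\&Count~\cite{CC} and fast matrix multiplication to reach $\Os(2.7^k)$ time, or $\Os(2.8446^k)$ time in polynomial space. The best deterministic bound in terms of $k$ that we know of is $\Os(3.460^k)$, by Iwata and Kobayashi~\cite{IK}.

The algorithms of~\cite{OpenAI,Claude} contract a tensor network with $s$ Boolean wires in $2^{O(s/\sqrt{\log s})}$ time. They solve 3-SAT in $2^{O(m/\sqrt{\log m})}$ time for $m$ clauses, and in $2^{O(n\log\log n/\sqrt{\log n})}$ time for $n$ variables. Building on this, Wu and Wang~\cite{WW} count the feedback vertex sets of each size in an $n$-vertex graph in $2^{O(n(\log\log n)^2/\sqrt{\log n})}$ time. Hajiaghayi and Mittal~\cite{HM} handle large vertex weights, with a weaker exponent. For the parameter $k$, Kundu, Panolan, Saurabh, Xue and Zehavi~\cite{Kundu} obtain a randomized $\Os(2^{o(k)})$ time algorithm from subexponential counting of satisfying assignments; see also~\cite{Tsur}.\footnote{They refer to a companion paper for this algorithm. We have not seen that paper, and its methods may overlap with those of Section~\ref{sec:sparsify}.}

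\begin{figure}[h]
\centering
\begin{tabular}{|l|l|l|l|}
\hline
\textbf{Reference}&\textbf{Running time}&\textbf{Deterministic?}&\textbf{Year}\\ \hline\hline
Becker et al.~\cite{BBG}&$\Os(4^k)$&no&2000\\ \hline
Cygan et al.~\cite{CC}&$\Os(3^k)$&no&2011\\ \hline
Kociumaka and Pilipczuk~\cite{KP}&$\Os(3.62^k)$&yes&2014\\ \hline
Iwata and Kobayashi~\cite{IK}&$\Os(3.460^k)$&yes&2019\\ \hline
Li and Nederlof~\cite{LN}&$\Os(2.7^k)$&no&2020\\ \hline
Kundu et al.~\cite{Kundu}&$\Os(2^{o(k)})$&no&2026\\ \hline
this paper&$\Os(2^{O(k\log\log k/\sqrt{\log k})})$&yes&2026\\ \hline
\end{tabular}
\caption{Selected algorithms for FVS parameterized by the solution size.}\label{fig:race}
\end{figure}

\paragraph{Our contributions.}
We solve FVS within the best time bound known for 3-SAT with $k$ variables.

\begin{theorem}\label{thm:main}
There is a deterministic algorithm that solves FVS in $\Os(2^{O(k\log\log k/\sqrt{\log k})})$ time and polynomial space.
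\end{theorem}

To our knowledge this is the first deterministic algorithm that is subexponential in $k$. Since $k\le n$, it also saves a factor $\log\log n$ in the exponent of~\cite{WW} for the optimization problem.

\begin{corollary}
A minimum feedback vertex set of an $n$-vertex graph can be found deterministically in $\Os(2^{O(n\log\log n/\sqrt{\log n})})$ time and polynomial space.
\end{corollary}

Theorem~\ref{thm:main} follows from a sparsification lemma and an algorithm whose exponent grows only logarithmically with the density.

\begin{lemma}[Sparsification]\label{lem:sparsify}
Given $(G,k)$ and an integer $\la\ge60$, one can list $2^{O(k\log^2k/\la)}$ instances $(G',k')$, each with $k'\le k$ and $O(k\la^{11})$ edges, such that $(G,k)$ is a yes-instance if and only if one of them is. The algorithm is deterministic and uses $\Os(2^{O(k\log^2k/\la)})$ time and polynomial space.
\end{lemma}

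\begin{theorem}\label{thm:sparse}
For $\la\ge2$, FVS on graphs with at most $\la k$ edges can be solved deterministically in $\Os(2^{O(k\log\la/\sqrt{\log k})})$ time and polynomial space.
\end{theorem}

Both theorems rely on the contraction theorem of the recent preprint~\cite{OpenAI}, which we quote as Theorem~\ref{thm:contract}. Lemma~\ref{lem:sparsify} does not.

The textbook reduction from 3-SAT to Vertex Cover, followed by doubling every edge, turns $m$ clauses into an FVS instance with $k=\Theta(m)$ and $O(k)$ edges. So an exponent $o(k/\sqrt{\log k})$ would give a faster algorithm for 3-SAT. The natural target is therefore $O(k/\sqrt{\log k})$. Theorem~\ref{thm:sparse} reaches it on graphs with $O(k)$ edges. On general graphs we miss it by the factor $\log\log k$, which we were unable to remove. For polynomial savings in the exponent, Lemma~\ref{lem:sparsify} gives an exact equivalence (see~\cite{MIT} for the corresponding hardness hypothesis).

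\begin{corollary}\label{cor:equiv}
FVS has an $\Os(2^{O(k^{1-\epsilon})})$ time algorithm for some $\epsilon>0$ if and only if 3-SAT with $m$ clauses has a $2^{O(m^{1-\epsilon'})}$ time algorithm for some $\epsilon'>0$.
\end{corollary}

\paragraph{Our techniques.}
We start from a known feedback vertex set $Z$ and look for the part $Y\subseteq Z$ that a solution keeps. For sparsification we separate the trees of $G-Z$ by their number of edges to $Z$. Large trees can send only a small fraction of all edges to $Y$. Small trees define an auxiliary graph on $Z$ in which $Y$ is sparse. To this graph we apply a container argument in the tradition of~\cite{KW,Novotna,WW,HM}, and we replace often repeated conflicts by a single constraint, as in~\cite{IPZ}.

The remaining graph has $\la k$ edges with $\la=\log^{O(1)}k$. Here we build on a method of~\cite{OpenAI,WW} that filters a family of $2^H$ candidates through $O(H)$ greedily chosen parity checks, each costing about $\log\la$ wires. The obvious candidates for FVS include a choice of $\Theta(k)$ vertices or edges out of $\la k$. Then $H=\Theta(k\log\la)$, and the factor $\log\la$ is paid twice. This is the source of the square in the bound of~\cite{WW}.

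We pay the factor once. The sets we need are \emph{determined} by $O(k)$ bits. The difficulty is that they are small only for true solutions, while a false candidate can determine a large set with very many small subsets. Our main new tool, Lemma~\ref{lem:recover}, removes such candidates by hashing into $O(k)$ buckets. It then certifies each element of the set with $O(1)$ bits of ambiguity on average. The hash function is found greedily, using a potential that the network itself computes. Finally, as in~\cite{BCKN,WW}, a determinant tests acyclicity.

\paragraph{Paper organization.}
Section~\ref{sec:prel} collects notation and known results. Section~\ref{sec:sparsify} proves Lemma~\ref{lem:sparsify} and Corollary~\ref{cor:equiv}. Section~\ref{sec:structure} gives the short description of a solution, and Section~\ref{sec:cheap} develops the recovery lemma. Section~\ref{sec:algo} proves Theorems~\ref{thm:main} and~\ref{thm:sparse}. Two technical proofs are postponed to Section~\ref{sec:networks}.

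\section{Preliminaries}\label{sec:prel}

Graphs may have loops and parallel edges, and both count as cycles. Logarithms are binary, $[r]=\{1,\dots,r\}$, and $\ind{\cdot}$ is the indicator of a condition. We assume that $k$ exceeds a large constant. A \emph{solution} of $(G,k)$ is a feedback vertex set of size at most $k$. We only decide existence, since a solution can then be found by repeatedly testing instances $(G-v,k-1)$. Subdividing an edge does not change the answer. We write $\mu(G)$ for the least number of edges whose removal leaves a forest.

\paragraph{Standard tools.} All of the following are deterministic.
\begin{enumerate}
\item[(F1)] In polynomial time, $(G,k)$ can be replaced by an equivalent instance $(G',k')$ with $k'\le k$ and $O(k^2)$ vertices and edges~\cite{Thomasse,Iwata}.
\item[(F2)] A feedback vertex set of at most twice the minimum size can be found in polynomial time~\cite{BBF}.
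\item[(F3)] The usual rules for loops, multiple edges and vertices of degree at most two~\cite[Section~3.3]{book} give an equivalent instance $(G',k')$ with $k'\le k$ and all degrees at least three. No rule increases $\mu$, so $|E(G')|\le3(|E(G')|-|V(G')|)\le3\mu(G)$.
\item[(F4)] From a forest with nonnegative vertex weights of total $W$, one can remove at most $\beta$ vertices in polynomial time so that each component has weight at most $W/\beta$~\cite[Section~3]{LN}.
\item[(F5)] FVS can be solved in $\Os(2^{O(k)})$ time and polynomial space~\cite{KP}.
\end{enumerate}

\paragraph{Trees and ports.}
Let $Z$ be a feedback vertex set that spans no edge; this can be arranged by subdivision. We write $T=G-Z$ and call its components \emph{trees}. A \emph{port} is an edge $a$ between $Z$ and $T$, and $z(a)$ denotes its end in $Z$. For $Y\subseteq Z$, it is a \emph{$Y$-port} if $z(a)\in Y$.

\begin{observation}\label{obs:forest}
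Let $X$ be a feedback vertex set, let $Y=Z\setminus X$, and let $\mathcal C$ be a set of components of $T-X$. At most $|Y|+|\mathcal C|$ of the $Y$-ports end in members of $\mathcal C$.
\end{observation}
\begin{proof}
After each member of $\mathcal C$ is contracted, these ports form a forest on $|Y|+|\mathcal C|$ vertices.
\end{proof}

\paragraph{Tensor networks.}
A \emph{network} is a loopless multigraph whose edges are called \emph{wires}. Each vertex $v$ has a function $\Theta_v$ that maps the bits on its incident wires to $\mathbb Z/2^P\mathbb Z$. The \emph{value} of the network is the sum of $\prod_v\Theta_v$ over all assignments of one bit to each wire. We use the following special case of~\cite[Theorem~D.1]{OpenAI}, in the formulation reproduced in~\cite[Hypothesis~1]{WW}.

\begin{theorem}[\cite{OpenAI}]\label{thm:contract}
Suppose a network has $O(s)$ vertices and wires, maximum degree at most $\lceil s^{9/10}\rceil$, and $P=O(s)$. Suppose any entry of any $\Theta_v$ can be computed from a description of length $s^{O(1)}$ in $2^{O(s^{9/10})}$ time and polynomial space. Then the value can be computed deterministically in $2^{O(s/\sqrt{\log s})}$ time and polynomial space.
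\end{theorem}

The cited statement concerns bipartite networks. Subdividing every wire by a vertex that tests equality reduces to that case.

\section{Sparsification}\label{sec:sparsify}

We show that guessing $O(k/\la)$ vertices suffices to halve the number of edges. A guess tells us which vertices to delete and which pairs of vertices may not both be kept. Once such pairs are recorded by double edges, most trees can no longer lie on a cycle and are removed. A wrong guess may lose solutions, but it never creates one.

\begin{lemma}[Halving]\label{lem:halve}
Let $60\le\la\le k$ and $k'\le k$, and let $G$ have $m>216k\la^{11}$ edges. One can list $2^{O(k\log k/\la)}$ instances, each with at most $m/2$ edges and budget at most $k'$, such that $(G,k')$ is a yes-instance if and only if one of them is. This takes $\Os(2^{O(k\log k/\la)})$ time and polynomial space.
\end{lemma}

\begin{proof}
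By (F2) we either reject or find a feedback vertex set of size at most $2k$. Add to it all vertices of degree more than $\Delta:=m/(k\la)$, and call the result $Z$. Then $|Z|\le2k+2k\la\le3k\la$. Subdivide the edges inside $Z$, and from now on let $G$ be the subdivided graph. There are at most $2m$ ports, and every vertex of $T$ has degree at most $\Delta$ in $G$.

A tree is \emph{small} if it has at most $\la$ ports, and \emph{large} otherwise. A vertex of $Z$ is \emph{busy} if it is incident to more than $m/(24k)$ ports of large trees. Define a multigraph $H$ on $Z$ with one edge $z(a)z(b)$, possibly a loop, for each unordered pair of distinct ports $a,b$ of the same small tree. Write $N_H(R)$ for the set of vertices joined in $H$ to some vertex of $R$. A pair $\{u,v\}$, where $u=v$ is allowed, is \emph{heavy} if its multiplicity in $H$ is at least $\la^4$.

\begin{algorithm}[H]
\caption{\texttt{Shrink}$(A,R,R',\mathcal P)$}
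\small
\textbf{Input}: Sets $A,R,R'\subseteq Z$ and a set $\mathcal P$ of pairs from $Z$.\\
\textbf{Output}: An instance of FVS.
\begin{algorithmic}[1]
\State $D_1\gets$ the busy vertices outside $A$
\State $D_2\gets N_H(R)\setminus R'$
\State $D_3\gets\{z\in Z\setminus R':|N_H(z)\setminus D_2|>2\la^5\}$
\State Delete $D:=D_1\cup D_2\cup D_3$ from $G$ and lower the budget by $|D|$
\For{each heavy pair $\{u,v\}\notin\mathcal P$ with $u,v\notin D$}
\State Declare $\{u,v\}$ \emph{forbidden} and add two edges $uv$ (one loop if $u=v$)
\EndFor
\State Remove each small tree in which $\{z(a),z(b)\}$ is forbidden for all remaining ports $a\ne b$
\State Apply (F3) and \Return the result
\end{algorithmic}
\end{algorithm}

We run \texttt{Shrink} on all inputs whose four sets have size at most $120k/\la$. There are $2^{O(k\log k/\la)}$ of them. We list the outputs that have nonnegative budget and at most $m/2$ edges.

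Suppose $X'$ is a solution of the instance obtained just before the last line. It meets every forbidden pair. So each removed tree has at most one port whose end in $Z$ avoids $X'\cup D$, and no cycle of $G-(X'\cup D)$ visits such a tree. Hence $X'\cup D$ is a solution of $(G,k')$.

Conversely, let $X$ be a solution of $(G,k')$ and put $Y=Z\setminus X$. We construct a good input.

\begin{subclaim}\label{sub:large}
There is a set $A$ with $|A|\le120k/\la$ such that $D_1\subseteq X$ and at most $m/8$ ports of large trees avoid $D_1$.
\end{subclaim}
\begin{proof}
At most $k\Delta=m/\la$ ports end in $X\cap T$. There are at most $2m/\la$ large trees, and deleting $X$ splits them into at most $2m/\la+k\Delta=3m/\la$ components. By Observation~\ref{obs:forest}, the large trees have at most $4m/\la+|Z|\le5m/\la$ $Y$-ports. So the set $A$ of busy vertices of $Y$ has size at most $120k/\la$, and $D_1$ is the set of busy vertices of $X$. A port of a large tree that avoids $D_1$ is a $Y$-port or is incident to a non-busy vertex of $X\cap Z$. There are at most $5m/\la+m/24\le m/8$ such ports.
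\end{proof}

At most $k$ trees meet $X$. By Observation~\ref{obs:forest}, at most $|Z|$ other trees have two or more $Y$-ports. Each small tree gives at most $\la^2/2$ edges of $H$, so, counting multiplicities,
\begin{equation}\label{eq:HY}
|E(H[Y])|\le(k+|Z|)\la^2/2\le2k\la^3 .
\end{equation}

\begin{subclaim}\label{sub:container}
There are sets $R,R'$ of size at most $5k/\la$ such that $D_2\cup D_3\subseteq X$ and $H-(D_2\cup D_3)$ has at most $7k\la^6$ distinct adjacent pairs.
\end{subclaim}
\begin{proof}
Let $Y_1=\{y\in Y:|N_H(y)\cap Y|>\la^4\}$. By~\eqref{eq:HY}, $|Y_1|\le4k/\la$. Start with $R=\emptyset$. While some $y\in Y\setminus Y_1$ has more than $\la^5$ $H$-neighbors in $X\setminus N_H(R)$, add it to $R$. This stops with $|R|\le k/\la^5$. Put $R'=Y_1\cup(N_H(R)\cap Y)$. Then $|R'|\le5k/\la$ and $D_2=N_H(R)\cap X$.

A vertex of $Y\setminus R'$ has at most $\la^4$ $H$-neighbors in $Y$ and at most $\la^5$ in $X\setminus D_2$, so it is not in $D_3$. Thus $D_3\subseteq X$. In $H-(D_2\cup D_3)$, at most $2k\la^3$ adjacent pairs lie inside $R'\subseteq Y$, and at most $2\la^5|Z|\le6k\la^6$ have an end outside $R'$.
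\end{proof}

Let $\mathcal P$ be the set of heavy pairs inside $Y$. By~\eqref{eq:HY}, $|\mathcal P|\le2k/\la$. Now $D\subseteq X$ and $X\setminus D$ meets every forbidden pair, so the output is a yes-instance.

It remains to bound its size. Every small tree that is not removed gives an edge of $H-D$ whose pair is in $\mathcal P$ or is not heavy. By~\eqref{eq:HY} and Subclaim~\ref{sub:container}, there are at most $2k\la^3+7k\la^{10}\le8k\la^{10}$ such edges. So the remaining small trees have at most $8k\la^{11}$ ports. We added at most $14k\la^6\le k\la^{11}$ edges. Removing all ports and added edges leaves a forest, so by Subclaim~\ref{sub:large} the graph before the last line satisfies
\[ \mu\le m/8+9k\la^{11}\le m/6 . \]
By (F3), the output has at most $m/2$ edges.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sparsify}]
Apply (F1). If $\la>k$, the result is already small enough. Otherwise apply Lemma~\ref{lem:halve} recursively, in depth-first order, until at most $216k\la^{11}$ edges remain. The recursion has depth $O(\log k)$.
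\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:equiv}]
One direction is the reduction mentioned in the introduction. For the other, note that a graph is a forest if and only if its vertices can be numbered so that the two ends of every edge differ and each vertex has at most one edge to a lower number. Indeed, in a forest we can number by depth, while the highest vertex of a cycle violates the condition. So an instance with $M$ edges and no isolated vertices is expressed by a circuit, and hence by a 3-CNF formula, of size $O(M\log M)$. We may assume $\epsilon'<1$. Lemma~\ref{lem:sparsify} with $\la=\lceil k^{\epsilon'/11}\rceil$ gives $M=O(k^{1+\epsilon'})$, so the total exponent is $O(k^{1-\epsilon'/11}\log^2k+k^{1-\epsilon'^2}\log k)$.
\end{proof}

\section{Junctions and Links}\label{sec:structure}

Fix a feedback vertex set $Z$ that spans no edge. We show that, once $Y$ is chosen, only $O(|Z|+k)$ vertices of $T$ are worth deleting. Once those deletions are chosen, only $O(|Z|)$ ports matter. The first fact is a variant of the linear kernel for the disjoint version of FVS~\cite{CCL}.

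Root every tree, and regard each port as a leaf attached below its end in $T$. A vertex of $T$ is a \emph{junction} of $Y\subseteq Z$ if it is the lowest common ancestor of two distinct $Y$-ports.

\begin{lemma}\label{lem:junction}
If $(G,k)$ has a solution, then it has a solution $X$ such that the set $U$ of junctions of $Y=Z\setminus X$ satisfies $X\cap T\subseteq U$ and $|U|\le|Z|+2k$.
\end{lemma}
\begin{proof}
Take any solution $X$, and let $x\in X\cap T$ be a non-junction. A cycle of $G[Y\cup T]$ through $x$ contains a path through $x$ in $T$ between two distinct $Y$-ports. The top vertex of this path is a junction above $x$, so the path contains the lowest junction above $x$. We may therefore replace $x$ by that junction, or drop $x$ if there is none. This leaves $Y$ unchanged, so we can assume $X\cap T\subseteq U$.

Form a forest $T^*$ whose nodes are the junctions and the $Y$-ports, where the parent of a node is the lowest junction strictly above it. Every junction has at least two children. Each edge of $T^*$ stands for a path whose interior contains no junction, and hence no vertex of $X$. These paths are internally disjoint, because the lowest vertex where two of them merge is a junction.

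Delete the nodes in $X$ from $T^*$ and identify each port $a$ with $z(a)$. This gives a multigraph on $Y\cup(U\setminus X)$ that has a subdivision inside $G-X$, so it is a forest. It has at least $2|U\setminus X|-|X\cap T|$ edges, since each deleted node has at most one parent. Hence $|U\setminus X|\le|Y|+|X\cap T|$, and so $|U|\le|Z|+2k$.
\end{proof}

Given $Y\subseteq Z$ and $X_T\subseteq V(T)$, a $Y$-port is a \emph{link} if it ends in a component of $T-X_T$ in which another $Y$-port also ends. Fix a linear order on the ports. For any set $L$ of ports, define a multigraph $\Gamma(X_T,L)$ on $Z$ as follows. If $a_1<\dots<a_j$ are the ports of $L$ that end in one component of $T-X_T$, then add an edge $z(a_i)z(a_1)$, named $a_i$, for each $2\le i\le j$.

\begin{lemma}\label{lem:link}
Let $L$ be the set of links of $(Y,X_T)$. Then $X=(Z\setminus Y)\cup X_T$ is a feedback vertex set if and only if $\Gamma(X_T,L)$ is a forest. In that case $|L|\le2|Z|$.
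\end{lemma}
\begin{proof}
In $G-X$, contract each component of $T-X_T$ to a vertex. Delete the new vertices of degree at most one, and at every other new vertex contract the first port. These operations preserve $\mu$, and they produce $\Gamma(X_T,L)$ up to isolated vertices. A component with $j\ge2$ links gives $j-1\ge j/2$ edges, and a forest on $Z$ has at most $|Z|$ edges.
\end{proof}

\section{Cheap Functions and Sparse Recovery}\label{sec:cheap}

We now define a class of functions whose sums Theorem~\ref{thm:contract} can compute, and show that it can express sets such as the junctions and the links.

Assume $2\le\la\le k^{c_0}$. The constructions below are nested only to a bounded depth, so all hidden constants are absolute and known to the algorithm. We choose the constant $c_0>0$ so small that every factor $\la^{O(1)}\log k$ that occurs is at most $k^{1/50}$. A procedure is \emph{fast} if it is deterministic and uses $2^{O(k\log\la/\sqrt{\log k})}$ time and polynomial space. Running $2^{O(k^{0.9})}$ fast procedures one after another is still fast.

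There are $J=\lceil k^{1/4}\rceil$ \emph{players}. Every Boolean variable is held by one player, and each player holds at most $k^{3/4}\la^{O(1)}\log k$ variables. Under an assignment $\sigma$, the variables of player $p$ form its \emph{state} $\sigma_p$. A \emph{local bit} is a $0/1$-valued function of one state. A \emph{monomial} is a product of $O(1)$ local bits. A \emph{test} is the exclusive or of at most $\la^{O(1)}$ monomials, viewed as an integer in $\{0,1\}$.

\begin{definition}\label{def:cheap}
An integer-valued function $w(\xi)$ is \emph{cheap} if it is given in the form
\[
w(\xi)=\sum_{\tau}F\big(h_1(\sigma_1),\dots,h_J(\sigma_J)\big)\prod_{p=1}^J\Big(f_p(\sigma_p)\prod_{q\in Q_p(\sigma_p)}q(\sigma)\Big),\qquad\sigma=(\xi,\tau),
\]
where $\tau$ ranges over the assignments to some auxiliary variables, and
\begin{enumerate}
\item $F$ and the $f_p$ are integer-valued, and each \emph{summary} $h_p(\sigma_p)$ has $O(J\log k)$ bits;
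\item player $p$ has a fixed list of at most $k^{3/4}\la^{O(1)}$ tests, of which it \emph{calls} the sublist $Q_p(\sigma_p)$;
\item the total number of calls is $O(k)$ whenever the factor $F$ is nonzero.
\end{enumerate}
The maps $F,f_p,h_p,Q_p$ and all local bits must be computable in $k^{O(1)}$ time from a description of length $k^{O(1)}$. The \emph{mass} of $w$ is $\sum_\xi w(\xi)$. We call $w$ \emph{light} if it is cheap and nonnegative and its mass is $2^{O(k)}$.
\end{definition}

The product of two cheap functions is cheap: use disjoint auxiliary variables, and concatenate the summaries and the lists. Summing out variables also preserves cheapness. A product of $O(k)$ fixed tests is cheap, as we can deal them evenly to the players. Conditions on single states go into the $f_p$. Conditions on a bounded number of global counts go into $F$, with each player reporting its share in its summary. When variables encode an object, the $f_p$ reject all but one encoding of it.

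\begin{lemma}[Evaluation]\label{lem:eval}
The mass of a light function can be computed fast.
\end{lemma}

The proof is in Section~\ref{sec:networks}. Only $O(k)$ tests may be called, but the next lemma shows that a light function can be made to obey many more constraints. It is the greedy parity filter of~\cite{OpenAI,WW}, with truncated inclusion--exclusion in place of their error-correcting code.

\begin{lemma}[Enforcement]\label{lem:enforce}
Let $w$ be light and let $t_1,\dots,t_N$ be monomials, with $N\le k\la^{O(1)}$. Then $w\cdot\ind{t_1=\dots=t_N=0}$ is light, and a representation of it can be constructed fast.
\end{lemma}
\begin{proof}
Let $d=2\lceil k/\la\rceil$, and pad with zero monomials so that $N\ge d$. Write $\nu(\xi)=\sum_jt_j(\xi)$, and put
\[
\psi:=\sum_{I\subseteq[N],\,|I|\le d}(-1)^{|I|}\prod_{j\in I}t_j=\sum_{i=0}^d(-1)^i\binom\nu i=
\begin{cases}1&\text{if }\nu=0,\\ \binom{\nu-1}{d}&\text{if }\nu\ge1,\end{cases}
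\]
where we use that $d$ is even. The function $\psi$ is cheap: deal the indices evenly to the players, and let each player store its part of $I$ and call those monomials. It vanishes for $1\le\nu\le d$, and $0\le\psi\le(eN/d)^d=2^{O(k)}$. So $w_0:=w\psi$ is light.

Let $r=\lceil N/d\rceil\le\la^{O(1)}$. Given $w_i$, try every exclusive or $q$ of at most $r$ of the monomials, and let $w_{i+1}$ be the function $w_i\cdot(1\oplus q)$ of least mass. There are at most $(N+1)^r\le2^{k^{0.9}}$ candidates. As long as $i=O(k)$ they are all light, so Lemma~\ref{lem:eval} gives their masses.

Every candidate agrees with $w$ where $\nu=0$. So our choice minimizes the mass on $\{\nu>0\}$, which is supported on $\{\nu>d\}$. Consider a random $q$, obtained by drawing $r$ monomials uniformly and independently and keeping each with probability $1/2$. If $\nu(\xi)>d$, some drawn monomial equals $1$ at $\xi$ with probability at least $1-1/e>1/2$. Given this, $q(\xi)=1$ with probability $1/2$. Hence each step multiplies the mass on $\{\nu>0\}$ by at most $3/4$. This mass is a nonnegative integer that starts at $2^{O(k)}$, so it is zero after $O(k)$ steps.
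\end{proof}

An \emph{event} is the disjunction of at most $\la^{O(1)}$ monomials. We want the players to learn which events are true, provided that only $O(k)$ are. They cannot simply guess this set and enforce its correctness, because the guess alone has mass $2^{\Theta(k\log\la)}$.

\begin{lemma}[Sparse Recovery]\label{lem:recover}
Let $w(\xi)$ be light and let $K=O(k)$ be a positive integer. Let $N\le k\la^{O(1)}$ events be given, each owned by a player, with at most $k^{3/4}\la^{O(1)}$ per player. Let $E(\xi)\subseteq[N]$ be the set of true events. A fast procedure constructs a light function $w'(\xi,U)$, where $U\subseteq[N]$ and the bit $\ind{j\in U}$ is held by the owner of event $j$, such that
\begin{enumerate}
\item[(a)] if $w'(\xi,U)>0$, then $w(\xi)>0$ and $U=E(\xi)$;
\item[(b)] if $w(\xi)>0$ and $|E(\xi)|\le K$, then $w'(\xi,E(\xi))>0$.
\end{enumerate}
\end{lemma}
\begin{proof}
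Pad all events to the same number $r\le\la^{O(1)}$ of monomials. Let $t_j(\xi)\in\mathbb F_2^r$ list the monomials of event $j$, so that $j\in E(\xi)$ exactly when $t_j(\xi)\ne0$. We introduce three groups of variables:
\begin{itemize}
\item a set $B\subseteq[2K]$ of \emph{buckets}, whose indicator bits are dealt evenly to the players;
\item a matrix $S\in\mathbb F_2^{r\times r}$, held by player $1$;
\item a \emph{label} $\ell_j\in\{0,\dots,r\}$ for each event, held by its owner.
\end{itemize}
Write $\|\ell\|=\sum_j\ell_j$. Call $\ell$ \emph{valid} if $\|\ell\|\le2K$ and, whenever $\ell_j>0$, coordinate $\ell_j$ of $St_j(\xi)$ equals $1$. Each such coordinate is a test and at most $2K$ are called, so validity is cheap. A valid $\ell$ is supported on $E(\xi)$.

We assign events to buckets one at a time. For a map $b:[i]\to[2K]$ define
\[
w_b(\xi,B,S,\ell)=w(\xi)\,\ind{|B|=K}\,\ind{b(E(\xi)\cap[i])\subseteq B}\cdot\ind{\ell\text{ is valid and supported on }[i]}\,2^{2K-\|\ell\|},
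\]
and let $\Phi(b)$ be its mass. The product of the first three factors is obtained by applying Lemma~\ref{lem:enforce} to the light function $w(\xi)\ind{|B|=K}$ and the monomials $t_{j,l}\cdot\ind{b(j)\notin B}$, for $j\in[i]$ and $l\in[r]$. So $w_b$ is cheap and can be constructed fast. Each $w_b$ is built directly from $w$, so the hidden constants do not grow with $i$.

\begin{subclaim}\label{sub:potential}
Every extension $b'$ of $b$ to $[i+1]$ has $\Phi(b')\le2\Phi(b)$, and some extension has $\Phi(b')\le\Phi(b)$.
\end{subclaim}
\begin{proof}
Fix $\xi$, $S$ and $B$ with $|B|=K$, and consider the sum over $\ell$. If event $i+1$ is false, then $\ell_{i+1}=0$ is forced and the sum does not change. Suppose it is true. Setting $\ell_{i+1}$ to zero preserves validity, so the sum grows by a factor of at most $\sum_{a\ge0}2^{-a}=2$. Moreover, it becomes zero unless $b'(i+1)\in B$, which holds for exactly half of the extensions. So its average over all extensions is at most its old value.
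\end{proof}

For the empty map, $\Phi\le2^{r^2}16^K\sum_\xi w(\xi)=2^{O(k)}$. Starting there, repeatedly pass to the extension of least mass. By Subclaim~\ref{sub:potential} all functions that we compare are light, so Lemma~\ref{lem:eval} applies. We end with a map $b:[N]\to[2K]$ for which $w_b$ is light.

Apply Lemma~\ref{lem:enforce} to $w_b$ and the monomials $t_{j,l}\cdot\ind{\ell_j=0}$. Wherever the result is positive, the support of $\ell$ is exactly $E(\xi)$. Multiply by the local conditions stating that $U$ is the support of $\ell$, and sum out $B$, $S$ and $\ell$. This gives a light function $w'$ satisfying~(a).

For (b), suppose $w(\xi)>0$ and $|E(\xi)|\le K$. Choose $B\supseteq b(E(\xi))$ of size $K$, and let $S$ be a uniformly random invertible matrix. For $j\in E(\xi)$ the vector $St_j(\xi)$ is uniform among the nonzero vectors. Let $\ell_j$ be the position of its first $1$, and let all other labels be zero. Then
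\[ \Pr[\ell_j>a]=\frac{2^{r-a}-1}{2^r-1}\le2^{-a}\qquad(0\le a\le r), \]
so $\mathbb E\,\ell_j\le2$. Hence $\|\ell\|\le2K$ for some $S$, and this choice contributes positively to $w'(\xi,E(\xi))$.
\end{proof}

\section{The Algorithm}\label{sec:algo}

We first prove Theorem~\ref{thm:sparse}. If $\la>k^{c_0}$, then (F5) already gives the claimed bound, so assume $\la\le k^{c_0}$.

Remove isolated vertices. By (F2), reject or find a feedback vertex set of size at most $2k$. Apply (F4) to the remaining forest with $\beta=k$, weighting each vertex by its degree in $G$, and add the removed vertices to the feedback vertex set. Call the result $Z$, and subdivide the edges inside it. Now $|Z|\le3k$, there are at most $3\la k$ trees, and each tree has at most $2\la$ vertices and at most $2\la$ ports.

Deal the vertices of $Z$ evenly to the players, and likewise the trees. The owner of a tree also owns its vertices and ports. A set of vertices or ports is encoded by indicator bits held by their owners. Order $Z$, and also the ports, so that those of player $p$ precede those of player $p+1$.

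Let $M(X_T,L)$ be the signed incidence matrix of $\Gamma(X_T,L)$. Its columns are indexed by $Z$, and the edge named $a_i$ has the row $e_{z(a_i)}-e_{z(a_1)}$. By the Cauchy--Binet formula,
\begin{equation}\label{eq:CB}
\det(MM^{\mathsf T})=\sum_{R\subseteq Z}\det(M_R)^2,
\end{equation}
where $M_R$ consists of the columns in $R$, non-square matrices contribute $0$, and the empty determinant is $1$. The matrix $M$ is totally unimodular, and its rows are independent exactly when $\Gamma$ is a forest. So~\eqref{eq:CB} is an integer between $0$ and $2^{|Z|}$, and it is positive exactly when $\Gamma(X_T,L)$ is a forest.

\begin{lemma}\label{lem:det}
The function $(X_T,L)\mapsto\det(MM^{\mathsf T})$ is cheap.
\end{lemma}

The proof is in Section~\ref{sec:networks}. The algorithm is as follows.

\begin{algorithm}[H]
\caption{\texttt{SparseFVS}$(G,Z,k)$}
\small
\textbf{Input}: An instance prepared as above.\\
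\textbf{Output}: Whether $G$ has a feedback vertex set of size at most $k$.
\begin{algorithmic}[1]
\State $w_0(Y)\gets1$ for all $Y\subseteq Z$
\State $w_1(Y,U)\gets$ Lemma~\ref{lem:recover} applied to $w_0$, the events ``$v$ is a junction of $Y$'', and $K=5k$
\State $w_2(Y,U,X_T)\gets w_1\cdot\ind{|U|\le5k}\cdot\ind{X_T\subseteq U}\cdot\ind{|Z\setminus Y|+|X_T|\le k}$
\State $w_3(Y,U,X_T,L)\gets$ Lemma~\ref{lem:recover} applied to $w_2$, the events ``$a$ is a link of $(Y,X_T)$'', and $K=6k$
\State $w_4\gets w_3\cdot\det(MM^{\mathsf T})$, where $M=M(X_T,L)$
\State \Return yes if and only if the mass of $w_4$ is positive
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:sparse}]
We first check that the events have the required form. The event that $v$ is a junction is the disjunction of the monomials $\ind{z(a)\in Y}\ind{z(b)\in Y}$ over the $O(\la^2)$ pairs of distinct ports with lowest common ancestor $v$. The event that $a$ is a link is the disjunction, over the other ports $b$ of its tree, of
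\[ \ind{z(a)\in Y}\cdot\ind{z(b)\in Y}\cdot\ind{a\text{ and }b\text{ end in the same component of }T-X_T}. \]
The last factor is a local bit of the owner of the tree. Each player owns $O(k^{3/4}\la^2)$ events.

The function $w_0$ is light since $|Z|\le3k$. Lines~3 and~5 multiply by nonnegative cheap functions, and increase the mass by factors of at most $2^{5k}$ and $2^{3k}$, respectively. So every $w_i$ is light, and the algorithm is fast by Lemmas~\ref{lem:eval} and~\ref{lem:recover}.

Suppose $w_4(Y,U,X_T,L)>0$. By Lemma~\ref{lem:recover}(a), $L$ is the set of links and $w_2(Y,U,X_T)>0$, so $X=(Z\setminus Y)\cup X_T$ has size at most $k$. The determinant is positive, so $X$ is a solution by Lemma~\ref{lem:link}.

Conversely, take a solution $X$ with $Y$ and $U$ as in Lemma~\ref{lem:junction}. Let $X_T=X\cap T$ and let $L$ be the set of links. Then $|U|\le5k$ and $X_T\subseteq U$. By Lemma~\ref{lem:link}, $|L|\le6k$ and $\Gamma(X_T,L)$ is a forest. Two applications of Lemma~\ref{lem:recover}(b) give $w_4(Y,U,X_T,L)>0$.
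\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemma~\ref{lem:sparsify} with $\la=\lceil\log^3k\rceil$ lists $2^{O(k/\log k)}$ instances $(G',k')$ with $O(k\log^{33}k)$ edges. In each, restore the budget $k$ by adding $k-k'$ new vertices with loops. Then solve it by Theorem~\ref{thm:sparse} in $\Os(2^{O(k\log\log k/\sqrt{\log k})})$ time.
\end{proof}

\section{Tensor Networks and Signs}\label{sec:networks}

This section contains the two postponed proofs. The expansion of parities modulo $2^P$ and the encoding of sparse sets by their ranks follow~\cite{OpenAI,WW}. The splitting of signs follows~\cite{WW}; see also~\cite{HM}.

\subsection{Evaluating Light Functions: Proof of Lemma~\ref{lem:eval}}

The mass lies in $[0,2^P)$ for a known $P=O(k)$, so it suffices to compute it modulo $2^P$.

\paragraph{Expanding the tests.}
For $t_1,\dots,t_r\in\{0,1\}$ we have the integer identity
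\[ t_1\oplus\dots\oplus t_r=\frac12\Big(1-\prod_i(1-2t_i)\Big)=\sum_{\emptyset\ne I\subseteq[r]}(-2)^{|I|-1}\prod_{i\in I}t_i . \]
Let each player add to its state a nonempty set $I$ for each test it calls, and multiply $f_p$ by the coefficients $(-2)^{|I|-1}$. States still have at most $k^{3/4}\la^{O(1)}\log k$ bits.

A \emph{query} is an occurrence of a local bit in a listed test. Its \emph{sender} is the player that lists the test, and its \emph{receiver} is the player whose state determines the bit. There are $N\le k\la^{O(1)}$ queries. A query is \emph{asked} if its test is called and its monomial lies in the chosen set $I$; this depends only on the sender's state. The mass is the sum of $F\prod_pf_p$ over all tuples of states in which every asked query has value $1$.

A term with $c$ calls is divisible by $2^{\sum|I|-c}$, and $c=O(k)$ unless $F=0$. So there is a bound $K=O(k)$ such that every term with more than $K$ asked queries vanishes modulo $2^P$. We drop these terms.

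\paragraph{Fixing public data.}
Call a player \emph{overloaded} if it is the sender or receiver of more than $k^{7/8}$ queries. There are at most $2N/k^{7/8}$ such players. We enumerate
\begin{itemize}
\item the states of the overloaded players;
\item all summaries;
\item for all $p,p'$, the number $c_{pp'}$ of asked queries with sender $p$ and receiver $p'$, subject to $\sum c_{pp'}\le K$.
\end{itemize}
These data take $k^{7/8}\la^{O(1)}\log k+O(J^2\log k)=O(k^{0.9})$ bits. So it suffices to compute the contribution of one choice fast.

The factor $F$ and the factors $f_p$ of the overloaded players are now constants. Agreement with the public data is a condition on each state separately. If a query involves an overloaded player, or its sender is its receiver, then the requirement that it has value $1$ when asked concerns at most one unfixed state. We absorb all these conditions into the $f_p$.

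\paragraph{The network.}
The vertices are the players that are not overloaded. For distinct such players $p,p'$, let $N_{pp'}$ be the number of queries from $p$ to $p'$. We may assume $c_{pp'}\le N_{pp'}$, as otherwise the contribution is zero. Join $p$ and $p'$ by $\lceil\log\binom{N_{pp'}}{c_{pp'}}\rceil$ wires, which encode the lexicographic rank of a set of $c_{pp'}$ of these queries.

Let $\Theta_p$ be zero if an incident rank is out of range. Otherwise let it be the sum of $f_p(\sigma_p)$ over the states that ask exactly the encoded outgoing queries and give value $1$ to all encoded incoming queries. A tuple of states that contributes to our sum is compatible with exactly one assignment to the wires, and no other tuple contributes to the network. So the value of the network, times the constant factors, is the desired contribution.

Put $s=\lceil k\log\la\rceil\ge k$. The number of wires is at most
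\[ J^2+\log\prod_{p,p'}\binom{N_{pp'}}{c_{pp'}}\le J^2+\log\sum_{c\le K}\binom Nc=O(s). \]
Since $\lceil\log\binom ab\rceil\le a$, every degree is at most $k^{7/8}\le s^{9/10}$. An entry of $\Theta_p$ is computed by running through all states, in $2^{O(s^{9/10})}$ time and polynomial space. Theorem~\ref{thm:contract} therefore gives the value in $2^{O(k\log\la/\sqrt{\log k})}$ time and polynomial space.\qed

\subsection{The Determinant: Proof of Lemma~\ref{lem:det}}

By~\eqref{eq:CB} and the closure properties of cheap functions, it suffices to show that $\det(M_R)$ is a cheap function of $(X_T,L,R)$. The owner of a port $a$ can tell from its state whether $a$ names a row, and what that row is. We use the expansion
\[ \det(M_R)=\sum_\pi(-1)^{\mathrm{inv}(\pi)}\prod_aM_{a,\pi(a)} \]
over the bijections $\pi$ from the rows to $R$.

For each row $a$, its owner stores a vertex $\pi(a)\in Z$ adjacent to the tree of $a$, and multiplies its factor by $M_{a,\pi(a)}$. All other entries of this row are zero, so no nonzero term is lost. For each $z\in R$, its owner stores a port $\rho(z)$, using $O(\log k)$ bits. For each row $a$, its owner calls the test $\ind{z\in R\text{ and }\rho(z)=a}$ with $z=\pi(a)$. This test is a single local bit, and each port needs at most $2\la$ listed tests. The factor $F$ requires the number of rows to equal $|R|$, so there are at most $3k$ calls. These conditions hold exactly when $\pi$ is a bijection onto $R$ and $\rho=\pi^{-1}$.

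It remains to supply the sign. An inversion is a pair of rows $a<a'$ with $\pi(a)>\pi(a')$, and it is of exactly one of three types.
\begin{enumerate}
\item The rows have the same owner. That player counts these inversions from $\pi$.
\item The rows have different owners, but the two columns have the same owner. That player counts these inversions from $\rho$.
\item The rows have different owners, and so do the columns. Let $n_{pu}$ be the number of rows of player $p$ that are mapped to columns of player $u$. By our choice of the orders, there are $\sum_{p<p',\,u>u'}n_{pu}n_{p'u'}$ such inversions. Player $p$ reports $n_{p1},\dots,n_{pJ}$ in its summary, using $O(J\log k)$ bits.
\end{enumerate}
The signs of the first two types go into the factors $f_p$, and the sign of the third goes into $F$.\qed

\end{document}
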